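\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\SL}{SL}

\title{A secondary term in the count of elliptic curves by conductor}
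\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every sufficiently small $\eta>0$, we prove that the number of elliptic curves over $\Q$ with conductor at most $X$ and naive height at most $X^{3/2+\eta}$ is $c_1X^{5/6}+c_2X^{3/4}+O(X^{3/4-\eta/7})$, where $c_1$ is Watkins's constant and $c_2>0$ is explicit.

Under Vojta's truncated height inequality the height restriction can be removed. This gives a two-term asymptotic for all elliptic curves ordered by conductor, and so the exact size of the error in Watkins's conjecture. Under the same hypothesis we also count the integers which occur as conductors.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

The number of elliptic curves over $\Q$ with conductor at most $X$ is expected to be asymptotic to a constant times $X^{5/6}$. This paper is about the next term. Write $E_{a,b}$ for the curve $y^2=x^3+ax+b$, and put
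\[
\Delta(a,b)=-16(4a^3+27b^2),\qquad H(a,b)=\max(|a|^3,b^2).
\]

\begin{definition}
Let $\cM_p$ be the set of $(a,b)\in\Z_p^2$ with $p^4\nmid a$ or $p^6\nmid b$. Let $\cF(H)$ be the set of $E_{a,b}$ for which $(a,b)\in\Z^2$ lies in every $\cM_p$, $\Delta(a,b)\ne0$, and $H(a,b)\leqslant H$. With $N_E$ the conductor of $E$, define
\[
\cN(X,H)=\#\{E\in\cF(H):N_E\leqslant X\},\qquad \cN(X)=\cN(X,\infty).
\]
\end{definition}

Thus $\cN(X)$ counts each $\Q$-isomorphism class of conductor at most $X$ once. Building on Brumer--McGuinness \cite{BM}, Watkins \cite{Wat} conjectured that $\cN(X)\sim c_1X^{5/6}$. Duke--Kowalski \cite{DK} proved $\cN(X)\ll X^{1+\eps}$. Shankar--Shankar--Wang \cite{SSW} obtained the leading term for large subfamilies, such as the curves with good reduction at $2$ and $3$, small $j$-invariant, and Szpiro ratio at most a fixed number below $7/4$. Cowan \cite{Cow}, whose paper is our starting point, found the limiting distribution of $N_E/H$ on $\cF(H)$ and gave upper bounds for $\cN(X,H)$.

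Recently Jeong--Oh--Park \cite[Prop.~3.1]{JOP} showed that Vojta's truncated height inequality \cite[Conj.~2.3]{Voj} implies the \emph{height moment} bound
\begin{equation}\label{HM}\tag{HM}
\sum_{\substack{E_{a,b}\in\cF(\infty)\\ ab\neq0}}\frac{H(a,b)^{1/6}}{N_{E_{a,b}}^{\,s}}<\infty\qquad\text{for every }s>1,
\end{equation}
and they deduced that
\begin{equation}\label{eq:JOP}
\cN(X)=c_1X^{5/6}+O(X^{7/9+\eps}).
\end{equation}
A proof of Vojta's inequality has been announced \cite{Ope}. We treat \eqref{HM} as a hypothesis and say whenever it is used. For the ordering by discriminant, see Chan--Koymans \cite{CK}.

Barquero-Sanchez \cite{Bar} then counted the curves with each nontrivial torsion group by conductor. Those with a rational point of order $2$, studied earlier by Xiao \cite{Xia}, number about $X^{3/4}$. This is smaller than the error in \eqref{eq:JOP}, so it was not known whether they can be seen in $\cN(X)$. A thin family need not produce a secondary term. For example, about $H^{1/2}$ curves in $\cF(H)$ have a point of order $2$, yet a smoothly weighted count of all curves by height has one main term and an error $O(H^{1/6})$. There the remaining curves have a deficit which cancels the thin family exactly. We show that there is no such deficit in the ordering by conductor.

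The constants in our results are products of local integrals. For $(a,b)\in\Z_p^2$ with $\Delta\neq0$, let $f_p$ be the conductor exponent of $E_{a,b}$ over $\Q_p$.

\begin{definition}\label{def:c1}
Put $\iota_p=p^{\ord_p\Delta-f_p}$, so that $N_E=|\Delta|/\prod_p\iota_p$. Define
\[
c_\infty=\vol\{(a,b)\in\R^2:|\Delta|\leqslant1\}=\frac{1+\sqrt3}{120}\,\frac{\Gamma(\frac12)\Gamma(\frac13)}{\Gamma(\frac56)},
\qquad
c_1=c_\infty\prod_p\int_{\cM_p}\iota_p^{5/6}\,da\,db .
\]
\end{definition}

A cubic $x^3+ax+b$ with a root $\alpha$, at which its derivative is $\beta$, has
\begin{equation}\label{eq:torsion}
a=\beta-3\alpha^2,\qquad b=2\alpha^3-\alpha\beta,\qquad \Delta=16\beta^2\beta',\qquad\text{where }\beta'=9\alpha^2-4\beta .
\end{equation}

\begin{definition}\label{def:c2}
Let $\cM_p'$ be the set of $(\alpha,\beta)\in\Z_p^2$ which \eqref{eq:torsion} maps into $\cM_p$, and put $\kappa_p=p^{\ord_p(\beta\beta')-f_p}$. Define
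\[
c_\infty'=\vol\{(\alpha,\beta)\in\R^2:|\beta\beta'|\leqslant1\}=\frac{(2+\sqrt2)\,\Gamma(\frac14)^2}{9\sqrt\pi},
\qquad
c_2=c_\infty'\prod_p\int_{\cM'_p}\kappa_p^{3/4}\,d\alpha\,d\beta .
\]
\end{definition}

For $p\geqslant5$, summing over reduction types gives the factors below, where $u=p^{-1/6}$ and $w=p^{-1/4}$. They are $1+O(p^{-7/6})$ and $1+O(p^{-5/4})$, so $c_1$ and $c_2$ are finite and positive.
\[
\renewcommand{\arraystretch}{1.8}
\begin{array}{|c|l|}
\hline
c_1&(1-u^6)\Big(1+u^{10}+2(u^{12}+u^{13}+u^{14})+(u^6+u^{11})\frac{1-u^6}{1-u}\Big)\\
\hline
c_2&(1-w^4)^2\Big(1+w^6+2\,\frac{w^4+w^7}{1-w}\Big)+2w^8(1-w^4)\\
\hline
\end{array}
\]

Our main result is unconditional.

\begin{theorem}[Secondary term]\label{thm:main}
There is an absolute constant $\eta_0>0$ such that, for every fixed $0<\eta\leqslant\eta_0$,
\[
\cN(X,X^{3/2+\eta})=c_1X^{5/6}+c_2X^{3/4}+O(X^{3/4-\eta/7}).
\]
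\end{theorem}

No condition is placed on the $j$-invariant or on the reduction at any prime. The exponent $3/2$ matters because it is the point beyond which \eqref{HM} leaves fewer than $X^{3/4}$ curves. Passing it gives the following.

\begin{theorem}[All curves]\label{thm:all}
There is an absolute constant $\delta>0$ such that, unconditionally,
\[
\cN(X)\geqslant c_1X^{5/6}+c_2X^{3/4}-O(X^{3/4-\delta}).
\]
If \eqref{HM} holds, in particular if Vojta's truncated height inequality holds, then
\[
\cN(X)=c_1X^{5/6}+c_2X^{3/4}+O(X^{3/4-\delta}).
\]
\end{theorem}

So Watkins's formula cannot hold with an error $o(X^{3/4})$, and under \eqref{HM} its error is asymptotic to $c_2X^{3/4}$. In that case $\sum_EN_E^{-s}$ continues meromorphically to $\mathrm{Re}(s)>\frac34-\delta$, and its only poles there are simple ones at $\frac56$ and $\frac34$. Theorem~\ref{thm:all} may be compared with the two-term count of cubic fields in \cite{BST,TT}. We do not remove \eqref{HM} from the upper bound. It is used once, to discard the curves of height greater than $X^{3/2+\eta}$. We have not tried to optimize $\eta_0$ or $\delta$.

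Our last result counts the conductors themselves, without multiplicity. Howe--Joshi \cite{HJ} conjectured that they have density zero, which follows from \eqref{eq:JOP}. We give an asymptotic formula. Put $\mathcal D_2=\{\pm1,\pm2\}$, and $\mathcal D_p=\{1,(-1)^{(p-1)/2}p\}$ for odd $p$. Let $\nu_p(a,b)$ be the number of $d\in\mathcal D_p$ for which the quadratic twist of $E_{a,b}$ by $d$ has the same $f_p$ as $E_{a,b}$.

\begin{theorem}[Integers which are conductors]\label{thm:values}
If \eqref{HM} holds, then
\[
\#\{N\leqslant X: N=N_E\text{ for some }E/\Q\}\sim c_3X^{5/6},\qquad c_3=c_\infty\prod_p\int_{\cM_p}\frac{\iota_p^{5/6}}{\nu_p}\,da\,db .
\]
The lower bound $(c_3+o(1))X^{5/6}$ is unconditional.
\end{theorem}

For $p\geqslant5$ the factor of $c_3$ is that of $c_1$ with the coefficient $2$ replaced by $1$.

\section{Outline}\label{sec:outline}

The Brumer--McGuinness--Watkins heuristic predicts about $XY^{-1/6}$ curves of conductor at most $X$ and height near $Y$, for $Y\geqslant X$. To detect a term of order $X^{3/4}$ one must therefore count accurately a little beyond height $X^{3/2}$. The argument in \cite{JOP} counts $b$ in residue classes for each fixed $a$. It stops at height $X^{4/3}$, which is the source of the exponent $7/9$.

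We split $\cN(X,H)=\cN_{\mathrm{irr}}(X,H)+\cN_{\mathrm{red}}(X,H)$ according to whether or not $x^3+ax+b$ is irreducible over $\Q$. Theorem~\ref{thm:main} is the sum of the next two statements.

\begin{proposition}\label{prop:irr}
If $\eta>0$ is sufficiently small and $H=X^{3/2+\eta}$, then
\[
\cN_{\mathrm{irr}}(X,H)=c_1X^{5/6}+O(X^{3/4-\eta/6+\eps}).
\]
\end{proposition}

\begin{proposition}\label{prop:red}
If $X^{3/2}\leqslant H\leqslant X^2$, then
\[
\cN_{\mathrm{red}}(X,H)=c_2X^{3/4}+O(X^{1+\eps}H^{-1/6}+H^{4/9+\eps}).
\]
\end{proposition}

Proposition~\ref{prop:red} is a version of \cite[Thm.~1.3]{Bar} with a variable height cutoff, and we include its short proof. The new content is Proposition~\ref{prop:irr}.

As in \cite{Cow}, we regard $|\Delta|/N$ as a product of local factors. Inclusion--exclusion then reduces the problem to counting pairs $(a,b)$ with $q^2\mid\Delta$. The modulus $q^2$ can be far longer than the ranges of $a$ and $b$, so we do not count in residue classes. We attach to $(a,b)$ a binary cubic form $F$ and a primitive vector $v$ with $F(v)=q$ and $\Delta=16q^2\disc F$. This correspondence is classical; see \cite{BHS}, and \cite{SSW,ST} for related uses of cubic rings. If the height is about $Y$ and $|\disc F|$ is about $D$, then after reduction $v$ has size $T$, and for fixed $v$ and $q$ the form $F$ varies in a three-dimensional box of side $B$, where
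\begin{equation}\label{eq:TB}
T=Y^{1/6}D^{-1/4},\qquad B=D^{1/4}/T=D^{1/2}Y^{-1/6}.
\end{equation}
We count in these boxes by Bhargava's averaging method, as in \cite{BST}. The lattices which arise are symmetric squares, as in Elkies's work on Hall's conjecture \cite{Elk}.

The resulting error is about $T^2B^2=D^{1/2}$ for each $q$, and $Y^{1/2+\eps}$ in total. At $Y=X^{3/2}$ this is as large as the term we want to isolate. Indeed it has to be, since this count includes the reducible cubics. To go further, let $t$ be, roughly, the product of the primes whose cubes divide $\Delta$. In the critical range the condition $N\leqslant X$ forces $t$ to be at least about $B$, which leaves three cases.
\begin{itemize}
\item If $t$ is much larger than $B$, then $F(v)$ and $\disc F$ have a large common factor. A form of Ekedahl's sieve \cite{Eke}, which plays a similar role in \cite{SSW}, shows that this is rare.
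\item If $t$ and $B$ are comparable and large, then the condition modulo $t$ is a quadratic cone. Its Fourier transform is small enough to give a power saving.
\item If $t$ and $B$ are both small, we sum over $q$ and count $F$ in four dimensions. The reducible forms which produce $c_2X^{3/4}$ lie in the cusp of this count, and the irreducible forms alone account for the full volume.
\end{itemize}

Section~\ref{sec:forms} contains the lattice point counts, Section~\ref{sec:local} the inclusion--exclusion, and Section~\ref{sec:tail} the upper bounds. Throughout, $X$ is large, and all heights, discriminants, levels and moduli are at most a fixed power of $X$. Implied constants may depend on $\eps$ and $\eta$. We use the divisor bound without comment.

\section{Cubic forms with local restrictions}\label{sec:forms}

The goal of this section is Proposition~\ref{prop:count}. Let $\A=\R\times\hat\Z$, with $\Z$ embedded diagonally. We write $\vol$ for Lebesgue measure, for Haar probability measure on $\Z_p$ or $\hat\Z$, and for their products.

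\begin{definition}
A subset of $\R^n$ is \emph{tame} if it is a Boolean combination of $O(1)$ polynomial inequalities of degree $O(1)$. A subset of $\Z_p^n$ is \emph{tame} if it is a Boolean combination of $O(1)$ conditions $h(x)\in\Z_p$, with $h\in\Q_p[x_1,\dots,x_n]$ of degree $O(1)$. A set $\Omega=\Omega_\infty\times\prod_p\Omega_p\subseteq\A^n$ is \emph{tame of level $m$} if every factor is tame and $\Omega_p=\Z_p^n$ for $p\nmid m$.
\end{definition}

The first lemma is an adelic form of Davenport's lemma \cite{Dav}. Its error term does not involve the moduli of the congruence conditions.

\begin{lemma}\label{lem:dav}
If $\Omega\subseteq\A^n$ is tame of level $m$ and $\Omega_\infty$ lies in a box with sides $L_1,\dots,L_n$, then
\[
\#(\Omega\cap\Z^n)-\vol\Omega\ll m^\eps\sum_{i=1}^n\prod_{j\neq i}(L_j+1).
\]
\end{lemma}

\begin{proof}
Let $n=1$, and let $h\in\Q_p[x]$ be nonconstant. Suppose $|h(x)|_p\leqslant1$, and let $\rho$ be a root of $h$ nearest to $x$. Then $|h(x')|_p\leqslant1$ whenever $|x'-\rho|_p\leqslant|x-\rho|_p$. Hence $\{x\in\Z_p:h(x)\in\Z_p\}$ is a union of at most $\deg h$ balls. An intersection of balls is a ball or is empty. So $\one_\Omega$ is a signed sum of $O(m^\eps)$ indicator functions of sets of the form (interval) $\times$ (residue class). For each of these the count and the volume differ by at most $1$.

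For general $n$, replace counting measure by Haar measure one coordinate at a time. At the $i$th step, fix the other coordinates. The section is a tame subset of $\A$, and the $j$th coordinate ranges over a set of mass at most $L_j+1$ for either measure.
\end{proof}

In the next lemma we identify $\Z^3$ with the integral binary quadratic forms.

\begin{lemma}\label{lem:cone}
Let $R\subseteq\R^3$ be tame and lie in a box with sides $L_1\geqslant L_2\geqslant L_3$. Let $\mathcal C\subseteq\Z^3$ be a residue class modulo $M$, and let $t$ be squarefree and coprime to $2M$. For every integer $J\geqslant1$,
\[
\#\{Q\in R\cap\mathcal C:t\mid\disc Q\}=\frac{\vol R}{M^3t}+O\!\left(J^3t^{\eps}\,\frac{(L_1+t)(L_2+t)}{t}+\frac{L_1L_2L_3}{Jt}\right).
\]
\end{lemma}

\begin{proof}
For odd $p$, the cone $\disc Q=0$ in $\mathbb F_p^3$ is a union of $p+1$ lines, and a nonzero linear form $\xi$ vanishes on $n_\xi\leqslant2$ of them. The sum of $e(\xi(Q)/p)$ over the cone is therefore $p(n_\xi-1)$, and it is $p^2$ for $\xi=0$. It follows that the indicator function of $t\mid\disc Q$ has mean $1/t$, and that its Fourier coefficient at a character of order $u\mid t$ is at most $1/(tu)$ in absolute value.

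Suppose first that $R$ is a box. The trivial character contributes $\vol R/(M^3t)+O((L_1+1)(L_2+1)/t)$. The others contribute
\[
\ll\sum_{u\mid t}\frac1{tu}\sum_{0\neq\xi\in(\Z/u\Z)^3}\ \prod_{i=1}^3\min\Big(L_i+1,\Big\|\frac{M\xi_i}{u}\Big\|^{-1}\Big)\ll t^{\eps}\,\frac{(L_1+t)(L_2+t)}{t}.
\]
In general, cut the enclosing box into $J^3$ congruent boxes and apply this estimate to each. The boundary of $R$ lies in a real algebraic hypersurface of bounded degree, so it meets $O(J^2)$ of them \cite{Won}. These have total volume $O(L_1L_2L_3/J)$.
\end{proof}

We identify a binary cubic form $F=F_0x^3+F_1x^2y+F_2xy^2+F_3y^3$ with its coefficient vector, and attach to it
\begin{equation}\label{eq:abr}
r=\frac{F_1}{3},\qquad a=F_0F_2-3r^2,\qquad b=F_0^2F_3-rF_0F_2+2r^3 .
\end{equation}
With $f(x)=x^3+ax+b$, these satisfy
\begin{equation}\label{eq:Ff}
f(F_0x+r)=F_0^2F(x,1),\qquad \Delta(a,b)=16F_0^2\disc F .
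\end{equation}
Let $U\subset\SL_2(\Z)$ be the stabilizer of $e_1=(1,0)$. It acts on forms by substitution. The action fixes $F_0$, $a$ and $b$, and translates $r$ by multiples of $F_0$.

\begin{definition}
Let $D\geqslant1$ and $Y\gg1$, and fix a sign. A \emph{$(Y,D)$-set} is a tame $U$-invariant set $\Omega\subseteq\A^4$ of forms whose real components satisfy
\begin{equation}\label{eq:shell}
F_0>0,\qquad Y/2<H(a,b)\leqslant Y,\qquad D\leqslant\pm\disc F<2D .
\end{equation}
For an integer $q\geqslant1$, let $\Omega[q]\subseteq\A^3$ be the slice $F_0=q$. On the part of $\Omega[q]$ where the real component of $r$ lies in $[0,q)$, which is a fundamental domain for $U$, let $P_q$ be the number of integral forms, $P_q^*$ the number of irreducible integral forms, and $V_q$ the volume.
\end{definition}

\begin{proposition}\label{prop:count}
Let $\Omega$ be a $(Y,D)$-set, and let $T$ and $B$ be as in \eqref{eq:TB}.
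\begin{enumerate}
\item We have $V_q\ll T^2B^3$ and $P_q-V_q\ll X^\eps(T^2+1)(B^2+1)$.
\item Suppose that the finite part of $\Omega[q]$ is defined by congruences modulo $M$ together with $t\mid F_2^2-4F_1F_3$, where $t$ is squarefree and coprime to $2M$. Then for every integer $J\geqslant1$,
\[
P_q-V_q\ll X^\eps M^3(T^2+1)\left(\frac{J^3(B+t)^2}{t}+\frac{B^3}{Jt}\right).
\]
\item We have $\sum_{q\geqslant1}(P_q^*-V_q)\ll X^\eps(T^2+1)(D^{5/6}+B^3)$.
\end{enumerate}
\end{proposition}

We first set up the reduction theory. Let $G=\SL_2(\R)$. Each nonzero level set of $\disc$ on real cubic forms is a single closed $G$-orbit with finite stabilizers. Fix a large constant $C$ and put
\[
\cB=\{F:0<\|F\|^4\leqslant C\,|\disc F|\}.
\]
If $\disc F\neq0$, then the Haar measure $\omega$ of $\{g\in G:F\circ g\in\cB\}$ is finite and positive, and it depends only on the sign of $\disc F$.

The functions $a$ and $b$ are, up to constant factors, the values at $v=e_1$ of the Hessian and of the cubic covariant of $F$. So they extend to polynomials in a pair $(F,v)$ which are invariant under $(F,v)\mapsto(F\circ g,g^{-1}v)$ and have bidegrees $(2,2)$ and $(3,3)$. If $a=b=0$ at $v=e_1$ and $\disc F\neq 0$, then \eqref{eq:Ff} and \eqref{eq:abr} give $F_0=F_1=0$, which is impossible. By invariance and compactness, therefore,
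\[
H(a(F,v),b(F,v))\asymp|\disc F|^{3/2}\|v\|^6\qquad\text{for }F\in\cB .
\]
Consequently, if $F$ satisfies \eqref{eq:shell} and $F\circ g\in\cB$, then
\begin{equation}\label{eq:sizes}
\|F\circ g\|\ll D^{1/4},\qquad\|g^{-1}e_1\|\asymp T .
\end{equation}

Let $\lambda(g)^2$ be the largest imaginary part in the $\SL_2(\Z)$-orbit of the point $g\sqrt{-1}$ of the upper half plane. Then $\lambda=\lambda(g)\gg1$, and $g=\gamma\diag(\lambda,\lambda^{-1})h$ with $\gamma\in\SL_2(\Z)$ and $h$ in a fixed compact set. By \eqref{eq:sizes}, the coefficients of $F\circ\gamma$ and the coordinates of $v=\gamma^{-1}e_1$ satisfy
\begin{equation}\label{eq:box}
(F\circ\gamma)_i\ll D^{1/4}\lambda^{2i-3}\quad(0\leqslant i\leqslant3),\qquad v_1\ll T\lambda,\qquad v_2\ll T/\lambda .
\end{equation}

\begin{lemma}\label{lem:cusp}
The set $G_T$ of $g\in U\backslash G$ with $\|g^{-1}e_1\|\asymp T$ has measure $O(T^2)$, and
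\[
\int_{G_T}\lambda(g)^2\,dg\ll X^\eps(T^2+1).
\]
\end{lemma}

\begin{proof}
Write $g\sqrt{-1}=\xi+\tau\sqrt{-1}$ with $0\leqslant\xi<1$. Then $\tau=\|g^{-1}e_1\|^{-2}\asymp T^{-2}$, and the measure is $\tau^{-2}d\xi\,d\tau$. This gives the first claim.

The number $\lambda^2$ is the maximum of $\tau/((c\xi+d)^2+c^2\tau^2)$ over coprime $(c,d)$. The term with $c=0$ is $\tau$. A term with $c\geqslant1$ is at most $1/\tau$, and it exceeds $s$ only if $c\leqslant(s\tau)^{-1/2}$ and $\|c\xi\|\leqslant(\tau/s)^{1/2}$. These $\xi$ have measure at most $2/s$. Hence $\int_0^1\lambda^2\,d\xi\ll\tau+\log(2+1/\tau)$, and the second claim follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:count}]
Let $\Omega^g$ be the set of $F\in\Omega$ whose real component satisfies $F\circ g\in\cB$. It is tame, and it is empty unless $g\in G_T$. The set of pairs $(F,g)$ with $F\in\Omega^g[q]$ is invariant under $(F,g)\mapsto(F\circ u^{-1},ug)$ for $u\in U$. We compute the measure of the quotient using a fundamental domain in either variable, and obtain
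\begin{equation}\label{eq:unfold}
P_q=\frac1\omega\int_{G_T}\#(\Omega^g[q]\cap\Z^3)\,dg,\qquad V_q=\frac1\omega\int_{G_T}\vol\Omega^g[q]\,dg .
\end{equation}
The same formula holds for $P_q^*$ if only irreducible forms are counted.

Fix $g\in G_T$, with $\xi,\gamma,\lambda$ as above. The linear forms $\ell=x-\xi y$ and $y$ satisfy $\|\ell\circ g\|\asymp T^{-1}$ and $\|y\circ g\|\asymp T$. Write the real component of $F\in\Omega^g$ as
\begin{equation}\label{eq:FQ}
F=F_0\ell^3+yQ,
\end{equation}
where $Q$ is a real quadratic form. By \eqref{eq:sizes} we have $F_0=F(e_1)\ll D^{1/4}T^3$. Hence $\|(yQ)\circ g\|\ll D^{1/4}$, and so $\|Q\circ g\|\ll B$. Thus $Q\circ\gamma$ lies in a box with sides $\asymp B\lambda^2,\ B,\ B\lambda^{-2}$.

On the slice $F_0=q$, the form $Q'=F_1x^2+F_2xy+F_3y^2$ differs from $Q$ by a fixed real form. Take the coefficients of $Q'\circ\gamma$ as coordinates. This change of variables is unimodular and preserves $\disc Q'$. It places the real part of $\Omega^g[q]$ in a box with the sides above, so $\vol\Omega^g[q]\ll B^3$. By Lemma~\ref{lem:dav}, the two integrands in \eqref{eq:unfold} differ by $O(X^\eps\lambda^2(B^2+1))$. Now (1) follows from Lemma~\ref{lem:cusp}. For (2), apply Lemma~\ref{lem:cone} to each residue class modulo $M$ in place of Lemma~\ref{lem:dav}.

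For (3), sum \eqref{eq:unfold} over $q$ and compare both integrands with $\vol\Omega^g$. Fix the real form $Q$ in \eqref{eq:FQ} and the finite components of $F_1,F_2,F_3$, and apply Lemma~\ref{lem:dav} in the single variable $F_0$. Since $Q$ ranges over a set of volume $O(B^3)$,
\[
\sum_{q\geqslant1}\vol\Omega^g[q]=\vol\Omega^g+O(X^\eps B^3).
\]
By Lemma~\ref{lem:cusp}, it remains to prove that
\begin{equation}\label{eq:4dim}
\#\{F\in\Omega^g\cap\Z^4\text{ irreducible}\}-\vol\Omega^g\ll X^\eps D^{5/6}\lambda^2 .
\end{equation}
Use the coefficients of $F\circ\gamma$ as coordinates, so that \eqref{eq:box} applies. If $\lambda$ exceeds a large multiple of $D^{1/12}$, then every integral form in $\Omega^g$ has first coordinate $0$ and is reducible. The left side of \eqref{eq:4dim} is then $O(D)$, which is acceptable.

Otherwise all four sides of the box are $\gg1$, and Lemma~\ref{lem:dav} counts all integral forms with an error $O(X^\eps D^{3/4}\lambda^3)$. There are $O(D^{3/4}\lambda^3)$ forms whose first or last coordinate is $0$. For any other reducible form, the first and last coordinates leave $O(X^\eps)$ choices for a rational root, and this root together with the second coordinate determines the third. So there are $O(X^\eps D^{3/4})$ such forms. As $\lambda\ll D^{1/12}$, this proves \eqref{eq:4dim}.
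\end{proof}

\section{Reduction types}\label{sec:local}

In this section we express $\cN_{\mathrm{irr}}(X,H)$ through the counts $P_q^*$. Write $p\cdot(a,b)=(p^2a,p^3b)$, and let $W_p=\Z_p^2\smallsetminus p\cdot\Z_p^2$. Then $\cM_p$ is the disjoint union of $W_p$ and $p\cdot W_p$. For $p\geqslant5$ and $(a,b)\in\cM_p$, we have $f_p=0$ if $p\nmid\Delta$, $f_p=2$ if $p$ divides $a$ and $b$, and $f_p=1$ otherwise. At $2$ and $3$, complete tables are in \cite[\S4]{Cow}, but we need only the following.

\begin{lemma}\label{lem:const}
On $\cM_p$, the exponent $f_p$ depends only on $(a,b)$ modulo a fixed power of $p$.
\end{lemma}

\begin{proof}
By Tate's algorithm \cite[\S IV.9]{Sil}, $f_p$ is locally constant where $\Delta\neq0$. A point of $\cM_p$ with $\Delta=0$ has $ab\neq0$. Nonsingular curves near it have nonintegral $j$-invariant. They are twists of Tate curves by a quadratic character which depends only on the square classes of $a$ and $b$ \cite[\S V.5]{Sil}, and this character determines $f_p$. So $f_p$ extends to a locally constant function on the compact set $\cM_p$.
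\end{proof}

We now define the \emph{local terms} at $p$. Each consists of a sign, a set $S\subseteq\Z_p^2$, an integer $i\in\{0,1\}$, integers $n,k\geqslant0$, and a power $z$ of $p$. For $p\geqslant5$, put
\begin{align*}
A_2&=\{p\nmid a,\ p^2\mid\Delta\}\cup\{p\mid a,\ p^2\mid b\},\\
A_3&=\{p\nmid a,\ p^3\mid\Delta\}\cup\{p^2\mid a,\ p^2\mid b\},\\
A_n&=\{p\nmid a,\ \ord_p\Delta=n\}\qquad(n\geqslant4).
\end{align*}
The local terms are listed below, with one term for each entry of the last column. The first is called \emph{trivial}.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|l|c|c|c|l|}
\hline
S&i&n&k&(\text{sign},z)\\
\hline
\Z_p^2&0&0&0&(+,1)\\
A_2&0&2&1&(+,p),\ (-,1)\\
A_3&0&3&1&(+,p^2),\ (-,p)\\
A_n,\ n\geqslant4&0&n&\lfloor n/2\rfloor&(+,p^{n-1}),\ (-,p^2)\\
\Z_p^2&1&0&0&(-,p^{-4})\\
\hline
W_p\cap\{\ord_p\Delta=n\},\ n\leqslant4&1&n&0&(+,p^{n-2})\\
A_n,\ n\geqslant5&1&n&\lfloor n/2\rfloor&(+,p^{n-2})\\
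\hline
\end{array}
\]

For $p=2,3$, fix a large absolute constant $n_0$. There is one local term for each $i\in\{0,1\}$, each $n\geqslant0$, and each nonempty intersection $S$ of $W_p\cap\{\ord_p\Delta=n\}$ with a residue class modulo $p^{n_0}$. Its sign is $+$, and $k=\max(0,\lfloor(n-n_0)/2\rfloor)$. We define $z$ by requiring $p^{6i}z$ to be the value of $\iota_p$ on $p^i\cdot S$, which is constant by Lemma~\ref{lem:const}.

\begin{lemma}\label{lem:local}
The local terms have the following properties.
\begin{enumerate}
\item For every function $h$ and every $(a,b)\in\Z_p^2$ with $\Delta\neq0$,
\[
\one_{\cM_p}(a,b)\,h(\iota_p(a,b))=\sum_{\text{local terms}}\pm\,\one_{p^i\cdot S}(a,b)\,h(p^{6i}z).
\]
\item There are $O(1)$ terms for each $n$, and $2k\leqslant n\leqslant2k+O(1)$. Nontrivial terms have $\vol S\ll p^{-n}$ and $z\ll p^{n-1-i}$. If $p\geqslant5$, then $z\leqslant p^{2k+2i}$.
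\item Each $S$ is the projection of a tame set $\tilde S\subseteq\Z_p^3$ of triples $(a,b,r)$, defined by congruences modulo $p^{n+O(1)}$. The fibre over each point of $S$ is a single coset of $p^k\Z_p$, on which $p^{2k}\mid f(r)$ and $p^k\mid f'(r)$.
\item Let $p\geqslant5$, let $F\in\Z_p^4$ have $\ord_pF_0=1$, and define $(a,b,r)$ by \eqref{eq:abr}. Then $(a,b,r)\in\tilde A_2$. Moreover $(a,b,r)\in\tilde A_3$ if and only if $p\mid F_2^2-4F_1F_3$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $p=2,3$ the sets $p^i\cdot S$ partition $\cM_p\cap\{\Delta\neq0\}$. Let $p\geqslant5$. On $W_p$, the first five rows sum to $h(1)$ for the types $\mathrm I_0,\mathrm I_1,\mathrm{II}$, to $h(p)$ for $\mathrm I_2,\mathrm{III}$, to $h(p^2)$ for $\mathrm I_3,\mathrm{IV}$, and to $h(p^{n-1})$ for $\mathrm I_n$ with $n\geqslant4$. In each case this is $h(\iota_p)$. On $p\cdot\Z_p^2$, which lies in $A_3$, they sum to $0$. The last two rows partition $p\cdot W_p$, where $f_p=2$.

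(2) On $W_p$, large $n$ forces $\ord_p(4a^3)=\ord_p(27b^2)=O(1)$, and Hensel's lemma in $b$ gives $\vol S\ll p^{-n}$. The same argument applies for every $n$ if $p\nmid6a$. For $p\geqslant5$, the conditions $\{p\mid a,\ p\mid b\}$, $\{p\mid a,\ p^2\mid b\}$ and $\{p^2\mid a,\ p^2\mid b\}$ have volumes $p^{-2}$, $p^{-3}$ and $p^{-4}$, which covers the additive types. The other claims are read off from the definitions.

(3) If $k=0$, take $\tilde S=S\times\Z_p$. For $a\neq0$, put $r_0=-3b/(2a)$, so that
\[
f'(r_0)=\frac{4a^3+27b^2}{4a^2},\qquad f(r_0)=-\frac{b\,(4a^3+27b^2)}{8a^3}.
\]
Suppose that $S=A_n$ with $n\geqslant4$, or that $p\leqslant3$ and $k\geqslant1$. Then $\ord_pa$ is constant on $S$, and $\ord_p(4a^3)=\ord_p(27b^2)$ shows that $r_0\in\Z_p$. By the choice of $k$ we have $p^{2k}\mid f(r_0)$ and $p^k\mid f'(r_0)$. By Taylor expansion the same holds on $r_0+p^k\Z_p$, which we take as the fibre. For $A_2$ and $A_3$, take as the fibre all $r$ with $p^2\mid f(r)$ and $p\mid f'(r)$. This set is $r_0+p\Z_p$ if $p\nmid a$, and $p\Z_p$ if $p\mid a$.

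(4) By \eqref{eq:Ff}, $p^2\mid f(r)$, $p\mid f'(r)$ and $p^2\mid\Delta$. Also $\disc F\equiv F_1^2(F_2^2-4F_1F_3)\pmod p$. If $p\nmid F_1$, then $p\nmid a$ and both claims follow. If $p\mid F_1$, then $p^2\mid b$ and $a\equiv F_0F_2\pmod{p^2}$. So $(a,b)\in A_2$, and $(a,b)\in A_3$ exactly when $p\mid F_2$.
\end{proof}

A \emph{global term} $\sigma$ is a choice of a local term at each prime, trivial at all but finitely many. Let $\sgn\sigma$ be the product of the signs, and put
\[
d=\prod_pp^{i_p},\qquad q=\prod_pp^{k_p},\qquad z=\prod_pz_p,\qquad S_\sigma=\prod_pS_p .
\]
There are $O((dq)^\eps)$ global terms with given $d$ and $q$. We factor
\[
q=q_0\,q_1\,q_2\,t .
\]
Here $t$ is the product of the primes $p\geqslant5$ with $S_p=A_3$. The factors $q_1$ and $q_2$ are the products of the primes $p\geqslant5$ with $S_p=A_2$ and with sign $-$ and $+$ respectively. The remaining factor $q_0$ is a squarefull number times a divisor of $6$. By Lemma~\ref{lem:local}(2),
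\begin{equation}\label{eq:zS}
z\ll d^2q_0^2\,q_2\,t^2,\qquad\vol S_\sigma\ll(dq)^\eps q^{-2}t^{-1}.
\end{equation}

Apply Lemma~\ref{lem:local}(1) at every prime to the condition $|\Delta|\leqslant X\prod_p\iota_p$, and replace $(a,b)$ by $(d^2a,d^3b)$. This gives
\begin{equation}\label{eq:sieve}
\cN_{\mathrm{irr}}(X,H)=\sum_\sigma\sgn\sigma\cdot\#\{(a,b)\in\Z^2\cap(R_\sigma\times S_\sigma):f\text{ irreducible}\},
\end{equation}
where
\[
R_\sigma=\{(a,b)\in\R^2:16q^2\leqslant|\Delta|\leqslant zX,\ H(a,b)\leqslant H/d^6\}.
\]
The lower bound on $|\Delta|$ costs nothing, because $16q^2\mid\Delta$ on $S_\sigma$ by Lemma~\ref{lem:local}(3) and \eqref{eq:Ff}.

\begin{definition}\label{def:piece}
A \emph{piece} consists of a global term $\sigma$, a sign, and powers of two $Y$ and $D\geqslant1$. Its region $R$ is the part of $R_\sigma$ on which
\[
Y/2<H(a,b)\leqslant Y,\qquad D\leqslant\pm\Delta/(16q^2)<2D .
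\]
Its $(Y,D)$-set is defined at the real place by \eqref{eq:shell}, $|\Delta|\leqslant zX$ and $H(a,b)\leqslant H/d^6$, and at each $p\mid6dq$ by $\ord_pF_0=k_p$ and $(a,b,r)\in\tilde S_p$. We write $P,P^*,V$ for the quantities $P_q,P_q^*,V_q$ of this set.
\end{definition}

A piece with nonempty region has $q^2D\ll Y\ll H/d^6$. In particular, there are $O(\log^2X)$ choices for $(Y,D)$.

\begin{lemma}\label{lem:dict}
For every piece, $P$ is the number of integer points in $R\times S_\sigma$, $P^*$ is the number of these with $f$ irreducible, and $V=\vol R\cdot\vol S_\sigma$. If $T\leqslant1$ or $B\geqslant1$, then
\[
P-V\ll X^\eps Y^{1/2}/q .
\]
\end{lemma}

\begin{proof}
On the slice $F_0=q$, the map \eqref{eq:abr} has inverse $(a,b,r)\mapsto(3r,f'(r)/q,f(r)/q^2)$. By Lemma~\ref{lem:local}(3) it identifies $\Omega[q]$ with $(R\times\R)\times\prod_p\tilde S_p$, and it matches the integer points. Its Jacobian is the rational constant $\pm q^3/3$, so it preserves volume by the product formula. Each $(a,b)\in S_\sigma$ determines one class $r\bmod q$. The set $[0,q)\times(r+q\hat\Z)$ has volume $1$ and contains one integer. Together with \eqref{eq:Ff}, this proves the first sentence.

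If $T\geqslant1$ and $B\geqslant1$, the estimate is Proposition~\ref{prop:count}(1), since $T^2B^2=D^{1/2}\ll Y^{1/2}/q$. If $T\leqslant1$, then $D\geqslant Y^{2/3}$, and so $q\ll Y^{1/6}$. Fix an integer $0\leqslant r<q$. By \eqref{eq:abr}, $F_2$ and $F_3$ then range over intervals of length $O(Y^{1/2}/q^2)$. Lemma~\ref{lem:dav} counts the pairs $(F_2,F_3)$ with an error $O(X^\eps Y^{1/2}/q^2)$. By the product formula, the main term is $\vol R$ times the volume of the part of $S_\sigma$ whose class is $r$. Now sum over $r$.
\end{proof}

\section{Volumes and tail bounds}\label{sec:tail}

Here we evaluate the main term of \eqref{eq:sieve} and prove two upper bounds. We assume $X\leqslant H\leqslant X^2$.

\begin{lemma}\label{lem:volume}
We have
\[
\sum_\sigma\sgn\sigma\cdot\vol R_\sigma\cdot\vol S_\sigma=c_1X^{5/6}+O(X^{1+\eps}H^{-1/6}+X^{2/3+\eps}).
\]
\end{lemma}

\begin{proof}
The region $|\Delta|\leqslant Z$ has area $c_\infty Z^{5/6}$. Its part with $H(a,b)>Y$ has area $O(ZY^{-1/6})$. This is clear if $Y\ll Z$. Otherwise $|a|\gg Y^{1/3}$, and $b$ lies in two intervals of length $O(Z|a|^{-3/2})$. Therefore, for $\frac56\leqslant s<1$ and $0<\theta<\frac16$,
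\[
\vol R_\sigma=c_\infty(zX)^{5/6}+O\big((zX)^s(H/d^6)^{5/6-s}\big)+O\big(q^{2\theta}(zX)^{5/6-\theta}\big).
\]
By Lemma~\ref{lem:local}(2), a nontrivial local term satisfies
\[
\vol S\cdot z^sp^{(6s-5)i}\ll p^{-n(1-s)-s-5i(1-s)},\qquad
\vol S\cdot p^{2k\theta}z^{5/6-\theta}\ll p^{-n/6-(1+i)(5/6-\theta)}.
\]
For $p\geqslant5$ it also has $n\geqslant2$ or $i=1$. So both bounds are summable over all primes and all nontrivial terms, and the corresponding Euler products converge absolutely. Taking $s$ near $1$ and $\theta$ near $\frac16$ gives the stated error. Finally, integrate Lemma~\ref{lem:local}(1) with $h(x)=x^{5/6}$. Since $\vol(p^i\cdot S)=p^{-5i}\vol S$, we get $\sum\pm\vol S\cdot z^{5/6}=\int_{\cM_p}\iota_p^{5/6}$.
\end{proof}

\begin{lemma}\label{lem:ekedahl}
Fix $d$, $Y$, $D$, and $t_0\geqslant1$. Summed over the pieces with $t\geqslant t_0$,
\[
\sum(P^*+V)\ll X^\eps(T^2+1)\Big(\frac{D}{t_0}+D^{3/4}\Big).
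\]
\end{lemma}

\begin{proof}
By the area bound in the previous proof and \eqref{eq:zS}, $V\ll X^\eps DY^{-1/6}/t_0$. Summing over $q\ll(Y/D)^{1/2}$ gives $O(X^\eps T^2D/t_0)$.

Now take a form counted by $P^*$, and replace $(F,e_1)$ by the $\SL_2(\Z)$-equivalent pair in \eqref{eq:box}, which we rename $(F,v)$. This pair determines the original $U$-orbit, and it arises from $O(X^\eps)$ pieces because $F(v)=q$. We may take $\lambda\geqslant1$ to be a power of two. Thus $F_i\ll L_i=D^{1/4}\lambda^{2i-3}$. Irreducibility gives $F_0\neq0$, so every $L_i$ is $\gg1$ and there are $O(\log X)$ values of $\lambda$. Fix one. By Lemma~\ref{lem:local}(4) there is a quadratic form $Q$ with
\begin{equation}\label{eq:conecond}
F\equiv(v_2x-v_1y)\,Q,\qquad\disc Q\equiv0\pmod t .
\end{equation}

Suppose that $v_2=0$, so $v=\pm e_1$. Then $t\mid F_0$, so $t\ll L_i$ for all $i$, and $t\mid F_2^2-4F_1F_3$. The latter congruence has $t^2$ solutions modulo $t$. This leaves $O(X^\eps L_0\cdot L_1L_2L_3/t_0)=O(X^\eps D/t_0)$ forms.

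There are $O(T^2)$ vectors with $v_2\neq0$. Fix one, and put
\[
\Psi=(F_1^2-4F_0F_2)v_2^2-2F_0F_1v_1v_2-3F_0^2v_1^2 ,
\]
which does not involve $F_3$. Expanding \eqref{eq:conecond} gives $\Psi\equiv v_2^4\disc Q\equiv0\pmod t$. If $\Psi=0$, then $F_2$ is determined by $F_0$ and $F_1$, which leaves $O(L_0L_1L_3)=O(D^{3/4})$ forms.

Suppose that $\Psi\neq0$, and fix the divisor $e=\gcd(t,v_2)$ of $v_2$. By \eqref{eq:conecond}, $e$ divides the nonzero integer $F_0$. So there are $O(L_0L_1L_2/e)$ choices of $(F_0,F_1,F_2)$, and then $O(X^\eps)$ choices of $t\mid\Psi$. The congruence $t\mid F(v)$ determines $F_3$ modulo $t/e$. The number of forms is thus
\[
\ll X^\eps\,\frac{L_0L_1L_2}{e}\Big(\frac{eL_3}{t_0}+1\Big)\ll X^\eps\Big(\frac D{t_0}+D^{3/4}\Big).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:reducible}
There are $O(Y^{1/2})$ pairs $(a,b)\in\Z^2$ with $f$ reducible, $\Delta\neq0$, and $H(a,b)\leqslant Y$. For $Z\geqslant1$, the number of these with $|\Delta|\leqslant Z$ is $O(Y^{1/6}Z^{1/3})$, and the number for which the cubefull part of $\Delta$ is at least $Z$ is $O(Y^{1/2+\eps}Z^{-1/12})$.
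\end{lemma}

\begin{proof}
Such a pair has the form \eqref{eq:torsion}, with integers $\alpha\ll Y^{1/6}$ and $0\neq\beta,\beta'\ll Y^{1/3}$. It is determined by $\alpha$ and either one of $\beta,\beta'$. This gives the first bound. It also gives the second, since $\min(|\beta|,|\beta'|)\leqslant Z^{1/3}$.

For the third we may assume $Z\ll Y$. Let $s$ and $s'$ be the squarefull parts of $\beta$ and $\beta'$, and let $e=\gcd(\beta,\beta')$. The cubefull part of $16\beta^2\beta'$ is $O(s^2s'e^3)$, so one of $s,s',e$ is $\gg Z^{1/6}$. In the first two cases there are $O(Y^{1/3}Z^{-1/12})$ choices for $\beta$ or $\beta'$. In the last case $e\mid9\alpha^2$, so each $\alpha\neq0$ leaves $O(Y^{1/3+\eps}Z^{-1/6})$ choices for $\beta$. Finally, $\alpha=0$ contributes $O(Y^{1/3})$.
\end{proof}

For fixed $d$, a pair $(a,b)$ lies in $O(X^\eps)$ pieces, because $q^2\mid\Delta$. So Lemma~\ref{lem:reducible} bounds sums of $P-P^*$ with the loss of a factor $X^\eps$.

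\section{Proofs of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Proposition~\ref{prop:irr}]
By \eqref{eq:sieve} and Lemmas~\ref{lem:dict} and~\ref{lem:volume}, we must show that
\begin{equation}\label{eq:goal}
\sum_{\text{pieces}}\sgn\sigma\cdot(P^*-V)\ll X^{3/4-\eta/6+\eps}.
\end{equation}
Write $A\lesssim A'$ if $A\ll X^{C\eta}A'$ for an absolute constant $C$, and $A\approx A'$ if $A\lesssim A'\lesssim A$. Call a contribution \emph{negligible} if it is $O(X^{3/4-\eta})$. We choose absolute constants $C_1,C_2,C_3,C_4$ in turn, each sufficiently large. The exponents hidden in $\lesssim$ may depend on the constants chosen in earlier steps, but not on the one being chosen. We take $\eta$ small at the end. Each step treats only pieces not treated before.

\smallskip
\emph{Step 1: $Y\leqslant X^{3/2-\eta}$.} Fix $d,Y,D$. If $B\leqslant1$, then $T\geqslant1$, and Lemma~\ref{lem:ekedahl} with $t_0=1$ gives
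\begin{equation}\label{eq:smallB}
\sum|P^*-V|\ll X^\eps T^2D=X^\eps Y^{1/2}B .
\end{equation}
If $B\geqslant1$, then Lemmas~\ref{lem:dict} and~\ref{lem:reducible} give $\sum|P^*-V|\ll X^\eps Y^{1/2}$. So the pieces in this step contribute
\[
\ll X^\eps\sum_{d\geqslant1}\min(X^{3/2-\eta},X^{3/2+\eta}d^{-6})^{1/2}\ll X^{3/4-\eta/6+\eps}.
\]
From now on $Y\approx X^{3/2}$ and $d\approx1$. There are $\lesssim1$ choices of $d$, $Y$, $D$ and the sign, and we fix them.

\smallskip
\emph{Step 2: $B\leqslant X^{-C_1\eta}$.} These pieces are negligible by \eqref{eq:smallB}. From now on $B\gtrsim1$.

A piece with nonempty region has $16q^2D\leqslant zX$. By \eqref{eq:zS}, this gives
\begin{equation}\label{eq:key}
q_1^2\,q_2\,D\lesssim X .
\end{equation}
In particular $D\lesssim X$, so $T\gtrsim1$. Proposition~\ref{prop:count}(1) now reads $P-V\lesssim T^2B^2=D^{1/2}$.

\smallskip
\emph{Step 3: $q^2D\leqslant X^{3/2-C_2\eta}$ or $q_0\geqslant X^{C_2\eta}$.} In the second case the squarefull part of $q$ is $\gg X^{C_2\eta}$. Since $q\ll(Y/D)^{1/2}$, in either case there are $\lesssim X^{3/4-C_2\eta/2}D^{-1/2}$ values of $q$. Hence $\sum|P-V|$ is negligible. Moreover, either $\Delta\ll X^{3/2-C_2\eta}$, or the cubefull part of $\Delta$ is $\gg X^{2C_2\eta}$. So $\sum(P-P^*)$ is negligible by Lemma~\ref{lem:reducible}.

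From now on $q^2D\approx X^{3/2}$ and $q_0\approx1$. In terms of $B$,
\begin{equation}\label{eq:inB}
D\approx B^2X^{1/2},\qquad q\approx X^{1/2}/B,\qquad T^2\approx X^{1/4}/B .
\end{equation}
Thus $qD\approx BX$, and \eqref{eq:key} becomes
\begin{equation}\label{eq:tB}
q_1B\lesssim t .
\end{equation}

\smallskip
\emph{Step 4: $t\geqslant BX^{C_3\eta}$.} If there is such a piece with nonempty region, then $T^4\approx q/B\geqslant t/B\geqslant X^{C_3\eta}$. By Lemma~\ref{lem:ekedahl}, the contribution is
\[
\lesssim\frac{T^2D}{BX^{C_3\eta}}+T^2D^{3/4}=Y^{1/2}\big(X^{-C_3\eta}+T^{-1}\big),
\]
which is negligible. By \eqref{eq:tB}, from now on $t\approx B$ and $q_1\approx1$.

\smallskip
\emph{Step 5: $B\geqslant X^{C_4\eta}$.} By Lemma~\ref{lem:local}(4), the primes dividing $q_1q_2$ impose no condition on the slice $F_0=q$, and those dividing $t$ impose $t\mid F_2^2-4F_1F_3$. By Lemma~\ref{lem:local}(2) and~(3), the primes dividing $6dq_0$ impose congruences to a modulus $M\leqslant(6dq_0)^{O(1)}\lesssim1$, which is coprime to $t$. Proposition~\ref{prop:count}(2) with $J=\lceil B^{1/4}\rceil$ gives
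\[
P-V\lesssim T^2(J^3B+B^2/J)\ll T^2B^{7/4}.
\]
By \eqref{eq:inB}, the sum of this over $q$ is $\lesssim X^{3/4}B^{-1/4}$. Since $t^3\mid\Delta$, Lemma~\ref{lem:reducible} gives the same bound for $\sum(P-P^*)$. Both are negligible.

\smallskip
\emph{Step 6: the remaining pieces.} Now $B\approx t\approx1$, $D\approx X^{1/2}$ and $T^2\approx X^{1/4}$. Let $\sigma'$ be obtained from $\sigma$ by making the terms at the primes dividing $q_2$ trivial. Its parameters are $d$, $q'=q_0q_1t\approx1$ and $z'=z/q_2$, and $\sgn\sigma'=\sgn\sigma$. There are $\lesssim1$ choices of $\sigma'$, and we fix one. We must then sum $P^*-V$ over all squarefree $q_2$ which are coprime to $6dq'$ and satisfy $(q'q_2)^2D>X^{3/2-C_2\eta}$.

Let $\Omega$ be the $(Y,D)$-set with the finite conditions of $\sigma'$, and with the real conditions \eqref{eq:shell} and
\[
|\Delta|\leqslant z'XF_0/q',\qquad H(a,b)\leqslant H/d^6,\qquad F_0^2D>X^{3/2-C_2\eta}.
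\]
The slice $\Omega[q]$ is empty unless $q=q'u\lesssim X^{1/2}$ with $u$ an integer coprime to $6dq'$. If $u$ is squarefree, then by Lemma~\ref{lem:local}(4) it is the slice of the piece with $q_2=u$. So the sum in question is
\[
\sum_{u\geqslant1}\mu^2(u)\,(P^*_{q'u}-V_{q'u})=\sum_{\gcd(e,6dq')=1}\mu(e)\sum_{e^2\mid q}(P_q^*-V_q).
\]
For $e\leqslant X^{1/24}$, add the condition $e^2\mid F_0$ to $\Omega$ and apply Proposition~\ref{prop:count}(3). The inner sum is $\lesssim T^2D^{5/6}\approx X^{2/3}$. For larger $e$, Proposition~\ref{prop:count}(1) gives $|P_q^*-V_q|\leqslant P_q+V_q\lesssim X^{1/4}$, so the inner sum is $\lesssim X^{3/4}/e^2$. The total is $\lesssim X^{17/24}$. This is negligible when $\eta$ is sufficiently small, and \eqref{eq:goal} follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:red}]
We count the pairs $(\alpha,\beta)\in\Z^2$ of \eqref{eq:torsion}, for which $N=|\beta\beta'|/\prod_p\kappa_p$. They satisfy $\alpha\ll H^{1/6}$ and $\beta\ll H^{1/3}$. Each curve arises once, except for the $O(H^{1/3})$ curves for which $f$ has three integer roots.

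We expand $\one_{\cM_p'}\,h(\kappa_p)$ as a signed sum of terms $\one_S\,h(z)$ with $S$ tame. Put $n=\max(\ord_p\beta,\ord_p\beta')$. For $p\geqslant5$, a pair with $n\leqslant1$ lies in $\cM_p'$ and has $\kappa_p=1$. We therefore start from the trivial term $S=\Z_p^2$, $z=1$. For each $n\geqslant2$ we subtract the set of pairs with that value of $n$, with $z=1$. We then add back those which lie in $\cM'_p$, in the following three sets, with $z=\kappa_p$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{|l|l|l|}
\hline
\text{condition}&z&\vol S\\
\hline
p\nmid\alpha&p^{n-1}&O(p^{-n})\\
\ord_p\alpha=1&p^{n}&O(p^{-n-1})\\
p^2\mid\alpha,\ n\in\{2,3\}&p^{2n-2}&O(p^{-n-2})\\
\hline
\end{array}
\]
For $p=2,3$, the smaller of $\ord_p\beta$ and $\ord_p\beta'$ is bounded on $\cM_p'$. By Lemma~\ref{lem:const}, we can partition $\cM'_p\cap\{\beta\beta'\neq0\}$ into $O(1)$ tame sets for each $n\geqslant0$, on each of which $\kappa_p=z\asymp p^n$ is constant. They have volume $O(p^{-n})$.

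Form global terms as in Section~\ref{sec:local}, and put $m=\prod_pp^{n_p}$. This is a squarefull number times a divisor of $6$, and it divides $\beta\beta'$ on $S$. There are $O(m^\eps)$ terms for each $m$, and $\vol S\ll m^{-1+\eps}$. The table shows that $\sum\vol S\cdot z^s$ converges for $0<s<1$.

Each term counts the integer points of $S$ in the region $0<|\beta\beta'|\leqslant zX$, $H(a,b)\leqslant H$. Put $Z=H^{2/9}$. For the $O(Z^{1/2+\eps})$ terms with $m\leqslant Z$, Lemma~\ref{lem:dav} replaces the count by the volume with an error $O(H^{1/3+\eps})$. If $m>Z$, then $\beta$ or $\beta'$ has squarefull part $\gg Z^{1/2}$. So these terms have total count $O(H^{1/2+\eps}Z^{-1/4})$. Their total volume is $O(H^{1/2}Z^{-1/2+\eps})$. All these errors sum to $O(H^{4/9+\eps})$.

It remains to remove the height condition from the volumes. The region $|\beta\beta'|\leqslant zX$ has area $c'_\infty(zX)^{3/4}$, and its part with $H(a,b)>H$ has area $O(zXH^{-1/6})$. This is clear if $zX\gg H^{2/3}$. Otherwise $|\alpha|\gg H^{1/6}$, and $\beta$ lies in two intervals of length $O(zX/\alpha^2)$. Interpolating, this part has area $O((zX)^sH^{1/2-2s/3})$ for $\frac34\leqslant s<1$. We take $s$ near $1$ and sum over the terms, obtaining $c_2X^{3/4}+O(X^{1+\eps}H^{-1/6})$.
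\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Add Propositions~\ref{prop:irr} and~\ref{prop:red} with $H=X^{3/2+\eta}$. We have $XH^{-1/6}=X^{3/4-\eta/6}$, and $H^{4/9}=X^{2/3+4\eta/9}$ is smaller than this when $\eta$ is small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Take $H=X^{3/2+\eta_0}$ and $\delta=\eta_0/7$. The lower bound follows from Theorem~\ref{thm:main}, since $\cN(X)\geqslant\cN(X,H)$.

Assume \eqref{HM}. Each curve with $ab\neq0$, $N_E\leqslant X$ and $H(a,b)>H$ contributes at least $H^{1/6}X^{-s}$ to the series in \eqref{HM}. So there are $O(X^{1+\eps}H^{-1/6})=O(X^{3/4-\delta})$ such curves. If $ab=0$, then the nonzero coefficient is sixth-power-free, and $p^2\mid N_E$ for each of its prime factors $p\geqslant5$. This leaves $O(X^{1/2+\eps})$ curves, as in \cite[Prop.~3.2]{JOP}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:values}]
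We may ignore the $O(X^{1/2+\eps})$ curves with $ab=0$. Group the other curves of conductor at most $X$ into \emph{classes} according to the pair $(N_E,j_E)$. Every squarefree integer is uniquely a product $\prod_pd_p$ with $d_p\in\mathcal D_p$, and twisting by $d_p$ changes the conductor only at $p$. So the class of $E$ has exactly $\nu(E)=\prod_p\nu_p$ elements, and the number of classes is $\sum_E1/\nu(E)$.

Put $\iota=\prod_p\iota_p$. For fixed $K$, let $\cE_K$ be the set of curves with $ab\neq0$, $N_E\leqslant X$, $\iota\leqslant K$ and $H(a,b)\leqslant KX$. For $\phi=1$ or $\phi=1/\nu$, we claim that
\begin{equation}\label{eq:EK}
\sum_{E\in\cE_K}\phi(E)=(c(K,\phi)+o(1))X^{5/6},
\end{equation}
where
\[
c(K,\phi)=\int_{\prod_p\cM_p}\one_{\iota\leqslant K}\cdot\phi\cdot\vol\{(x,y)\in\R^2:|\Delta(x,y)|\leqslant\iota,\ H(x,y)\leqslant K\}.
\]
Indeed, if we retain only the local factors at the primes $p\leqslant L$, then \eqref{eq:EK} is a count of lattice points in finitely many residue classes. For $L\geqslant3$, this truncation affects only pairs with $p^2\mid\Delta$ for some $p>L$. These have measure $O(1/L)$ in $\hat\Z^2$. Among integer pairs of height at most $KX$ with $ab\Delta\neq0$, such a prime is $O_K(X^{1/2})$. It occurs for $O_K(X^{5/6}p^{-2}+X^{1/3})$ pairs, as one sees by fixing $a$ when $p\nmid a$, and by noting that $p\mid b$ when $p\mid a$. The total is $O_K(X^{5/6}(1/L+1/\log X))$, and the claim follows on letting $L\to\infty$. By monotone convergence, $c(K,1)\to c_1$ and $c(K,1/\nu)\to c_3$ as $K\to\infty$.

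Suppose that $E_{a,b},E_{a',b'}\in\cE_K$ have the same conductor. Then $m'\Delta(a,b)=m\Delta(a',b')$ for some nonzero integers $m,m'$ of absolute value at most $K$. That is,
\[
27(m'b^2-mb'^2)=4(ma'^3-m'a^3).
\]
If both sides vanish, then the two $j$-invariants agree. Otherwise, for each $(a,a')$, the pair $(b,b')$ represents a given nonzero integer by a fixed nondegenerate binary quadratic form. There are $O_K(X^\eps)$ such representations in our range. So only $O_K(X^{2/3+\eps})$ pairs of curves in $\cE_K$ share a conductor without sharing a class.

At least $\sum_{E\in\cE_K}1/\nu(E)$ classes meet $\cE_K$. So there are at least $(c(K,1/\nu)+o(1))X^{5/6}$ conductors up to $X$, and letting $K\to\infty$ proves the lower bound. Under \eqref{HM}, Theorem~\ref{thm:all} and \eqref{eq:EK} show that $(c_1-c(K,1)+o(1))X^{5/6}$ curves of conductor at most $X$ lie outside $\cE_K$. The number of classes is therefore at most
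\[
\big(c(K,1/\nu)+c_1-c(K,1)+o(1)\big)X^{5/6},
\]
and letting $K\to\infty$ proves the upper bound.
\end{proof}

\end{document}
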